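\documentclass{amsart}
\usepackage{amssymb}
\newcommand\Real{\mathbb{R}}
\newcommand\Cx{\mathbb{C}}
\newcommand\Id{\operatorname{Id}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\Ran{\operatorname{Ran}}
\newcommand\spec{\operatorname{spec}}
\newcommand\supp{\operatorname{supp}}
\newcommand\calH{{\mathcal H}}
\newcommand\calD{{\mathcal D}}
\newcommand\calN{{\mathcal N}}
\newcommand\ep{\epsilon}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[A low energy inverse theorem]
{A short proof of a low energy inverse theorem in three-body scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

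\section{Introduction}
When a particle collides with a bound pair, one would like to read off from
the outcome how it interacts with the members of the pair. If arbitrarily
high energies are available, this can be done by the Born approximation, as in
the work of Enss and Weder \cite{EW}, Novikov \cite{N1} and Wang \cite{Wa}.
At a finite positive energy one can use the singularities of the free-to-free
S-matrix instead \cite{Va}. Below the break-up energy neither tool is
available.

Uhlmann and Vasy \cite{UV} showed that data in this range still determine
the low frequencies of the effective interaction
\begin{equation*}
V_\alpha=\int_{X^a}I_a|\psi_\alpha|^2\,dw^a,
\end{equation*}
if the unknown potentials are small. They later sketched a many-body
extension by the same method \cite{UV2}; we know of no other proof. Here we
give a shorter argument, which also yields an explicit constant. The notation
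is recalled in Section~\ref{sec:notation}.

\begin{thm}\label{thm:small}
Let $\alpha$ be a channel of a 2-cluster $a$, let $\mu>\dim X_a\geq2$, and let
$V_a\in S^{-s}(X^a)$, $s>0$. Put $\delta=1/4$, and assume that
$\sup|\langle w^b\rangle^\mu V_b|<\delta$ for $b\neq a$. Let
$I\subset(\ep_\alpha,0)$ be a non-empty open interval. If some 2-cluster
$b\neq a$ has $\dim X^b=2$, assume for each such $b$ that
\begin{equation}\label{eq:closed}
H^b\geq\sup I.
\end{equation}
\begin{enumerate}
\item The S-matrices $S_{\alpha'\alpha''}(\lambda)$, $\lambda\in I$, where
$\alpha',\alpha''$ run over the negative energy bound states of $H^a$,
determine $\hat V_\alpha(\zeta)$ for $|\zeta|<2\sqrt{\sup I-\ep_\alpha}$.
\item If $\alpha$ is the ground state, and $\ep'$ is the next eigenvalue of
$H^a$ (or $0$ if there is none), then $S_{\alpha\alpha}(\lambda)$,
$\lambda\in I$, alone determines $\hat V_\alpha(\zeta)$ for
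$|\zeta|<2\sqrt{\min(\sup I,\ep')-\ep_\alpha}$.
\end{enumerate}
\end{thm}

These are Theorems~1.1 and~1.2 of \cite{UV}, apart from the proviso
\eqref{eq:closed}. The proviso is empty when $\dim X_a\geq3$, because
$\dim X^b\geq\dim X_a$. When some $X^b$ is a plane, it holds as soon as
$\sup|V_b|\leq|\sup I|$. In that one case we therefore obtain the theorems of
\cite{UV} with $\delta=\min(1/4,|\sup I|)$, shortening $I$ first if
$\sup I=0$. They are stated in \cite{UV} with $\delta$ independent of $I$, and
{\em we do not prove this uniformity when some $X^b$ is a plane.} The argument
of \cite{UV} does not give it either: the smallness condition used there
implies \eqref{eq:closed}, as we check in Remark~\ref{rem:plane}.

In our proof smallness serves only to ensure \eqref{eq:closed}, that is, to
keep the channels of the other clusters closed. What we actually prove is the
following.

\begin{thm}\label{thm:large}
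Let $\alpha$, $a$, $\mu$, $V_a$, $I$ be as above, and let
$\langle w^b\rangle^\mu V_b$, $b\neq a$, be bounded functions of any size.
Assume \eqref{eq:closed} for every 2-cluster $b\neq a$. If $\zeta\in X_a$ and
\begin{equation*}
E=\ep_\alpha+|\zeta|^2/4<\sup I,
\end{equation*}
then $\hat V_\alpha(\zeta)$ is determined by the
$S_{\alpha'\alpha''}(\lambda)$, $\lambda\in I$, where $\alpha',\alpha''$ run
over the bound states of $H^a$ of energy at most $E$.
\end{thm}

The overall plan comes from two-body theory. It rests on the work of Faddeev
\cite{Fa}, was developed by Khenkin and Novikov \cite{KN}, Weder \cite{We},
Isozaki \cite{Is} and Novikov \cite{N2}, and is also the plan of \cite{UV}.
One looks for an analytic function $F(z)$ which tends to
$\hat V_\alpha(\zeta)$ as $\im z\to\infty$, and whose value at a real point
$z$ can be computed from the S-matrix at energy $E+z^2$.

In \cite{UV}, $F$ is built from exponential eigenfunctions of the three-body
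Hamiltonian. This involves Weder's estimates for the Faddeev Green operator,
a study of the resolvent of $H^a$ along a complex symbol, the real limit of
the resulting singular multipliers, and their expression by Poisson operators.
We avoid these steps by removing the closed channels at the outset, with
Feshbach's projection method \cite{Fe}. (See Skibsted and Wang \cite{SW} for
its use in two-cluster spectral theory.) What remains is a finite two-body
system with a non-local potential. The main observation is that this potential
can be conjugated by growing exponentials, since doing so leaves the real
part of the closed channel operator unchanged. For the two-body system we
write Faddeev's Green operator in its familiar one-dimensional form, and get
everything we need from one pointwise bound. The link with the S-matrix is
then a one-line operator version of Faddeev's integral equation, and
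Fredholm theory takes the place of smallness.

After fixing the notation, we remove the closed channels in
Section~\ref{sec:closed} and treat the Green operator in
Section~\ref{sec:green}. In Section~\ref{sec:S} we define $F$ and relate it
to the S-matrix. The theorems are proved in Section~\ref{sec:inverse}.

\section{Notation and preliminaries}\label{sec:notation}
We are given a finite family of subspaces $X_b$ of $X_0=\Real^n$, including
$X_0$ and $X_1=\{0\}$. The other indices are the 2-clusters, and
$X_b\cap X_c=\{0\}$ for distinct 2-clusters $b,c$. We put $X^b=X_b^\perp$ and
write $w=(w_b,w^b)\in X_b\oplus X^b$. The Hamiltonian is
$H=\Delta+\sum_{b\neq0}V_b(w^b)$, with $\Delta\geq0$ and real $V_b$. For a
2-cluster $b$ we set
\begin{equation*}
H^b=\Delta_{X^b}+V_b,\qquad H_b=\Delta+V_b,\qquad I_b=H-H_b.
\end{equation*}
The symbol $V_a$ is regarded as known. The negative spectrum of $H^a$ is
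discrete, and the corresponding eigenfunctions decay exponentially. The
channels we consider are the members $\psi_{\alpha'}$ of an orthonormal basis
of these eigenfunctions, with eigenvalues $\ep_{\alpha'}$.

Until the end of Section~\ref{sec:S} we assume the hypotheses of
Theorem~\ref{thm:large}, and keep $\zeta$ and $E$ fixed. We abbreviate
$x=w_a$, $y=w^a$, $m=\dim X_a$, $p=\mu/2$. As $m\geq2$, there is a unit vector
$\nu\in X_a$ orthogonal to $\zeta$. We write $x=(t,x')$ with $t=\nu\cdot x$,
and $D_t=-i\partial_t$.

Fix $\lambda_1\in I$ with $\lambda_1>E$. Let $\psi_1,\dots,\psi_N$ be the
channels with energies $\ep_j\leq\lambda_1$; one of them is $\psi_\alpha$. For
$\Cx^N$-valued functions $f$ on $X_a$ let
\begin{equation*}
Jf=\sum_jf_j(x)\psi_j(y),\qquad Q=\Id-JJ^*,\qquad
h=\operatorname{diag}(\Delta_x+\ep_j).
\end{equation*}
Then $J$ is an $L^2$ isometry, $H_aJ=Jh$, and the projection $Q$ commutes with
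$H_a$, with $D_t$ and with functions of $x$.

Let $L^2_p=\langle\cdot\rangle^{-p}L^2$ and
$\calH_\pm=L^2_{\pm p}(X_a;\Cx^N)$. These two spaces are dual under the $L^2$
pairing, which we take to be linear in the first factor. Since $2p>m$, the
plane waves
\begin{equation*}
\phi_{j,\xi}=e^{i\xi\cdot x}e_j,\qquad\xi\in X_a,
\end{equation*}
belong to $\calH_-$; here $e_1,\dots,e_N$ is the standard basis of $\Cx^N$. We
call $|\xi|^2+\ep_j$ the energy of $\phi_{j,\xi}$.

For $b\neq0,a$ the map $w\mapsto(y,w^b)$ is injective, so
$\langle w\rangle\leq C\langle y\rangle\langle w^b\rangle$. Hence
$\langle w\rangle^p|I_a|\leq C\langle x\rangle^{-p}\langle y\rangle^{2p}$, and
the decay of the $\psi_j$ shows that
\begin{equation}\label{eq:weights}
I_aJ:\calH_-\to L^2_p(X_0),\quad J^*I_a:L^2_{-p}(X_0)\to\calH_+,\quad
J^*I_aJ:\calH_-\to\calH_+
\end{equation}
are bounded.

From direct scattering theory we take only the two standard facts which
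describe the data. The first is the limiting absorption principle
\cite{PSS}, \cite[Chapter~9]{ABG}: for real $\lambda$ outside the closed
countable set $\Lambda'$ of thresholds and eigenvalues, the limit
$(H-\lambda-i0)^{-1}:L^2_p(X_0)\to L^2_{-p}(X_0)$ exists in norm. Thus
\begin{equation*}
T(\lambda)=J^*I_aJ-J^*I_a(H-\lambda)^{-1}I_aJ:\calH_-\to\calH_+,
\qquad\im\lambda>0,
\end{equation*}
has boundary values on $\Real\setminus\Lambda'$, again denoted by
$T(\lambda)$. The second is the stationary formula for the S-matrix
\cite{Y1,Y2}. In the wave operator normalization,
$S_{jl}(\lambda)-\delta_{jl}\Id$ is the integral operator on the unit sphere of
$X_a$ whose kernel, at incoming direction $\xi/|\xi|$ and outgoing direction
$\xi'/|\xi'|$, is
\begin{equation}\label{eq:S}
-\pi i(2\pi)^{-m}(|\xi||\xi'|)^{\frac{m-2}2}
\langle T(\lambda)\phi_{j,\xi},\phi_{l,\xi'}\rangle,
\qquad|\xi|^2+\ep_j=|\xi'|^2+\ep_l=\lambda.
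\end{equation}
The normalization of \cite{UV} differs by explicit factors and the antipodal
map. In either case the data are the matrix elements of $T(\lambda)$ between
plane waves of energy $\lambda$.

\section{Elimination of the closed channels}\label{sec:closed}
Let $H_Q=H_a+QI_aQ$, a self-adjoint operator in $\Ran Q\subset L^2(X_0)$ with
domain $H^2(X_0)\cap\Ran Q$. Its form domain is $\calD=H^1(X_0)\cap\Ran Q$,
which we equip with the Sobolev norm. Put $R_0(\lambda)=(h-\lambda)^{-1}$, and
for $\lambda\notin\spec H_Q$ define Feshbach's potential
\begin{equation*}
U(\lambda)=J^*I_aJ-J^*I_a(H_Q-\lambda)^{-1}QI_aJ:\calH_-\to\calH_+.
\end{equation*}
Then $T$ satisfies the two-body Lippmann--Schwinger equation with potential
$U$.

\begin{lemma}\label{lemma:LS}
For $\im\lambda>0$ we have
$T(\lambda)=U(\lambda)(\Id-R_0(\lambda)T(\lambda))$.
\end{lemma}

\begin{proof}
Given $f\in\calH_-$, let $v=-(H-\lambda)^{-1}I_aJf$ and $u=Jf+v$. Then
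$Tf=J^*I_au$ and $(H_a-\lambda)v=-I_au$. Applying $J^*$ to the last equation
gives $J^*v=-R_0Tf$, so $u=Jf'+Qv$ with $f'=f-R_0Tf$. Applying $Q$ to it gives
$(H_Q-\lambda)Qv=-QI_aJf'$. Hence $Tf=J^*I_a(Jf'+Qv)=Uf'$.
\end{proof}

The next lemma is the only place where \eqref{eq:closed} is used. Its proof is
the usual localization argument for the HVZ theorem, cf.\
\cite[Chapter~3]{CFKS}.

\begin{lemma}\label{lemma:lower}
There is a real $q\in C_c^\infty(X_0)$ such that
$\langle(H+q)u,u\rangle\geq\lambda_1\|u\|^2$ for all $u\in\calD$.
\end{lemma}

\begin{proof}
Choose $\lambda_2\in(\lambda_1,\sup I)$ such that $H^a$ has no spectrum in
$(\lambda_1,\lambda_2)$. For a suitable constant $C_0$, and all 2-clusters
$b\neq a$,
\begin{equation}\label{eq:three}
H\geq\lambda_2-C_0,\qquad H_a\geq\lambda_2-C_0JJ^*,\qquad H_b\geq\lambda_2.
\end{equation}
The planes of distinct 2-clusters meet the unit sphere in disjoint sets. So
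there is a smooth real partition of unity $\sum_{b\neq0}\chi_b^2=1$,
homogeneous of degree $0$ near infinity, such that $\chi_1$ has compact
support, and $|w^c|\geq1$ on $\supp\chi_b$ whenever $b$ is a 2-cluster and
$c\neq0,b$. Replace each $\chi_b(w)$ by $\chi_b(w/L)$, with $L$ large. Then
\begin{equation*}
\langle Hu,u\rangle=\sum_{b\neq0}\langle H\chi_bu,\chi_bu\rangle
+O(L^{-2})\|u\|^2,
\end{equation*}
and for every 2-cluster $b$ we have $I_b=o(1)$ uniformly on $\supp\chi_b$ as
$L\to\infty$. Since $J^*u=0$ and $|\chi_a(x,y)-\chi_a(x,0)|\leq C|y|/L$, we
also have $\|J^*\chi_au\|\leq C\|u\|/L$. Thus \eqref{eq:three} gives
\begin{equation*}
\langle(H+C_0\chi_1^2)u,u\rangle\geq(\lambda_2-o(1))\|u\|^2,
\end{equation*}
and we take $q=C_0\chi_1^2$ with $L$ large.
\end{proof}

We can now conjugate $U$ by exponentials. Let
\begin{equation*}
\Omega=\{z\in\Cx:\ 0<\re z<\sqrt{\lambda_1-E}\}.
\end{equation*}
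From now on $\lambda$ and $z$ are related by $\lambda=E+z^2$, and
$z\to i\infty$ means that $\im z\to+\infty$ with $\re z$ fixed.

\begin{prop}\label{prop:U}
There are a set $Z\subset\Omega$ without accumulation points in $\Omega$, and
an analytic family of bounded operators $U_z:\calH_-\to\calH_+$,
$z\in\Omega\setminus Z$, with the following properties.
\begin{enumerate}
\item If $z\in\Omega\setminus Z$ is real, then $\lambda\notin\spec H_Q$ and
$U_z=e^{-izt}U(\lambda)e^{izt}$.
\item As $z\to i\infty$, $U_z$ is eventually defined, stays bounded, and tends
strongly to $J^*I_aJ$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A(z)=H_Q-E+2zD_t$. For real $z$ this equals
$e^{-izt}(H_Q-\lambda)e^{izt}$. We set
\begin{equation*}
U_z=J^*I_aJ-J^*I_aA(z)^{-1}QI_aJ.
\end{equation*}
By \eqref{eq:weights} it suffices to show that $A(z)^{-1}$ exists on $\Ran Q$
and is analytic off such a set $Z$, and that it stays bounded and tends
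strongly to $0$ as $z\to i\infty$.

The operator $K=Qq:\calD\to\Ran Q$ is compact. With $\sigma=\re z$,
Lemma~\ref{lemma:lower} gives, for $u\in\calD$,
\begin{equation*}
\re\langle(A(z)+K)u,u\rangle
=\langle(H+q-E-\sigma^2)e^{i\sigma t}u,e^{i\sigma t}u\rangle
\geq(\lambda_1-E-\sigma^2)\|u\|^2.
\end{equation*}
The left side is also at least $\frac12\|\nabla u\|^2-C\|u\|^2$, so the form
is coercive on $\calD$, uniformly in $\im z$. By the Lax--Milgram lemma,
$B(z)=(A(z)+K)^{-1}:\Ran Q\to\calD$ exists, is analytic in $\Omega$, and is
bounded on each vertical line.

For $f$ in the domain of $H_Q$,
\begin{equation*}
2zB(z)D_tf=f-B(z)(A(0)+K)f
\end{equation*}
stays bounded in $\calD$ as $z\to i\infty$. The functions $D_tf$ are dense in
$\Ran Q$, so $B(z)\to0$ strongly. Hence the compact operator $B(z)K$ on $\calD$
tends to $0$ in norm. The analytic Fredholm theorem \cite[Theorem~VI.14]{RS}
now shows that $A(z)^{-1}=(\Id-B(z)K)^{-1}B(z)$ has the required properties.
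\end{proof}

\section{The Faddeev Green operator and its real limit}\label{sec:green}
Let $\Omega_+=\{z\in\Omega:\ \im z\geq0\}$. We add to $Z$ the finitely many
points of $\Omega$ at which $\lambda$ equals some $\ep_j$. Let
$\eta\in\Real^{m-1}$ be dual to $x'$, and for $z\in\Omega_+$ let
\begin{equation*}
k=k_j(z,\eta)=\sqrt{\lambda-\ep_j-|\eta|^2},\qquad\re k\geq0,\ \im k\geq0.
\end{equation*}
After Fourier transformation in $x'$, the resolvent $R_0(\lambda)$,
$\im\lambda>0$, acts on the $j$th component as convolution in $t$ with
$\frac i{2k}e^{ik|t|}$. We define $G(z)$ in the same way, using the kernel
\begin{equation}\label{eq:kernel}
g_j(z;t,\eta)=\frac i{2k}\,e^{-izt}\bigl(e^{ik|t|}-\theta_j(\eta)e^{ikt}\bigr).
\end{equation}
Here $\theta_j$ is the characteristic function of the set
$\{\eta:\ \ep_j+|\eta|^2<E\}$, which does not depend on $z$.

\begin{prop}\label{prop:G}
The operators $G(z)$ and $R_0(\lambda)$ defined by these kernels are compact
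from $\calH_+$ to $\calH_-$, norm continuous in $z\in\Omega_+\setminus Z$, and
analytic for $\im z>0$. Moreover, $\|G(z)\|\to0$ as $z\to i\infty$.
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{eq:bound}
|g_j(z;t,\eta)|\leq|k|^{-1}.
\end{equation}
The difference $k^2-z^2=E-\ep_j-|\eta|^2$ is real, and the imaginary part of
the square root is non-increasing as one moves to the right in the closed
upper half plane. So if $\theta_j=0$, then $\im k\geq\im z$ and
$|e^{-izt}e^{ik|t|}|\leq1$. If $\theta_j=1$, then $0\leq\im k\leq\im z$. In this
case $g_j=0$ for $t\geq0$, while $|e^{-izt}e^{\pm ikt}|\leq1$ for $t<0$. This
proves \eqref{eq:bound}.

By Plancherel's theorem, a kernel in $(t,\eta)$ bounded by $M$ defines an
operator $L^1(\Real_t;L^2_{x'})\to L^\infty(\Real_t;L^2_{x'})$ of norm at most
$M$. As $p>1/2$, its norm from $\calH_+$ to $\calH_-$ is at most $CM$. Since
$|k|^2\geq\im(k^2)=2\re z\im z$, it follows that $\|G(z)\|\to0$ as
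$z\to i\infty$. It also follows that the region $|\eta|>L$ contributes an
operator of norm $O(1/L)$ as $L\to\infty$, locally uniformly in $z$.

It remains to consider the region $|\eta|\leq L$, which contributes
convolution on $X_a$ with
\begin{equation}\label{eq:low}
(2\pi)^{1-m}\int_{|\eta|\leq L}e^{ix'\cdot\eta}g_j(z;t,\eta)\,d\eta.
\end{equation}
As $\lambda\neq\ep_j$, the function
$|k|^{-1}=|\lambda-\ep_j-|\eta|^2|^{-1/2}$ is bounded in
$L^{3/2}(\{|\eta|\leq L\})$, locally uniformly in $z$. So the integrands are
uniformly integrable. Therefore \eqref{eq:low} is bounded in $x$, locally
uniformly in $z$, and for each $x$ it is continuous in $z$ and analytic for
$\im z>0$. Since $\langle x\rangle^{-p}\in L^2(X_a)$, the convolution is a
Hilbert--Schmidt operator $\calH_+\to\calH_-$, and by dominated convergence it
has the same dependence on $z$. Letting $L\to\infty$ proves the claims for
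$G(z)$. The kernel of $R_0(\lambda)$ also obeys \eqref{eq:bound}, so the same
argument applies to it.
\end{proof}

For real $z\in\Omega\setminus Z$ we read off from \eqref{eq:kernel} that
\begin{equation}\label{eq:Gamma}
\begin{gathered}
e^{izt}G(z)e^{-izt}=R_0(\lambda)+\Gamma,\\
\Gamma f=-\frac i{2(2\pi)^{m-1}}\sum_j\int_{\ep_j+|\eta|^2<E}
\langle f,\phi_{j,(k,\eta)}\rangle\,\phi_{j,(k,\eta)}\,\frac{d\eta}k.
\end{gathered}
\end{equation}
In this integral $k>z>0$, and all the plane waves have energy $\lambda$.

\section{The connection between the S-matrix and the Faddeev amplitude}
\label{sec:S}
Let $\Omega'$ be the set of $z\in\Omega_+\setminus Z$ for which
$\Id+G(z)U_z$ is invertible on $\calH_-$. On this set we define the Faddeev
amplitude of the reduced system,
\begin{equation*}
F(z)=\bigl\langle U_z(\Id+G(z)U_z)^{-1}\phi_{\alpha,-\zeta/2},\,
\phi_{\alpha,\zeta/2}\bigr\rangle.
\end{equation*}
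By Propositions~\ref{prop:U} and~\ref{prop:G}, $\Omega'$ is relatively open in
$\Omega_+$, and $F$ is continuous on $\Omega'$ and analytic in its interior.

\begin{prop}\label{prop:F}
The set $\Omega'$ contains all but countably many of the non-real points of
$\Omega_+$, and a dense subset of its real points. As $z\to i\infty$, $F(z)$ is
eventually defined and tends to $\hat V_\alpha(\zeta)$.
\end{prop}

\begin{proof}
The operator $M(z)=G(z)U_z$ is compact, and tends to $0$ in norm as
$z\to i\infty$. Hence, by Proposition~\ref{prop:U}(ii),
\begin{equation*}
F(z)\to\langle J^*I_aJ\phi_{\alpha,-\zeta/2},\phi_{\alpha,\zeta/2}\rangle
=\int_{X_a}e^{-i\zeta\cdot x}V_\alpha(x)\,dx=\hat V_\alpha(\zeta).
\end{equation*}
The claim about non-real points follows from the analytic Fredholm theorem.

Given a real $z_0\in\Omega\setminus Z$, choose $M_0$ of finite rank such that
$\|M(z)-M_0\|<1$ on a half disc about $z_0$. There the function
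\begin{equation*}
d(z)=\det\bigl(\Id+M_0(\Id+M(z)-M_0)^{-1}\bigr)\big|_{\Ran M_0}
\end{equation*}
is continuous, analytic in the interior, and zero exactly where $\Id+M(z)$
fails to be invertible. If $d$ vanished on a real interval, it would vanish
identically by Schwarz reflection, contrary to the claim just proved.
\end{proof}

\begin{prop}\label{prop:data}
If $z\in\Omega'$ is real and $\lambda=E+z^2\notin\Lambda'$, then $F(z)$ is
determined by the $S_{jl}(\lambda)$ with $\ep_j,\ep_l\leq E$.
\end{prop}

\begin{proof}
We drop the argument $\lambda$, and write
$\phi_\pm=\phi_{\alpha,z\nu\pm\zeta/2}$. Conjugation by $e^{izt}$, together
with Proposition~\ref{prop:U}(i) and \eqref{eq:Gamma}, shows that
$\Id+(R_0+\Gamma)U$ is invertible and that
\begin{equation*}
F(z)=\langle U(\Id+(R_0+\Gamma)U)^{-1}\phi_-,\phi_+\rangle.
\end{equation*}
The operators $T$, $U$ and $R_0$ are norm limits of their values in the upper
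half plane, so Lemma~\ref{lemma:LS} gives $T=U(\Id-R_0T)$. Therefore
\begin{equation}\label{eq:key}
(\Id+(R_0+\Gamma)U)(\Id-R_0T)=\Id+\Gamma T.
\end{equation}
The factor $\Id-R_0T$ is injective: if it annihilates $f$, then
$Tf=U(\Id-R_0T)f=0$, and so $f=R_0Tf=0$. Thus $\Id+\Gamma T$ is injective on
$\calH_-$. It is then invertible, because $\Gamma$ is compact by
Proposition~\ref{prop:G}. Now \eqref{eq:key} yields
\begin{equation}\label{eq:F-T}
F(z)=\langle Tf,\phi_+\rangle,\quad\text{where $f$ is the unique solution of}
\quad f+\Gamma Tf=\phi_-.
\end{equation}

Let $\calN\subset\calH_-$ be the closed span of the plane waves $\phi_{j,\xi}$
of energy $\lambda$ with $\ep_j\leq E$. It contains $\phi_\pm$ and, by
\eqref{eq:Gamma}, the range of $\Gamma$. Hence it contains $f$. By
\eqref{eq:S} the data determine $\langle Tu,v\rangle$ for all $u,v\in\calN$. By
\eqref{eq:Gamma} they then determine the restriction of $\Gamma T$ to $\calN$.
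So they determine $f$, and with it $F(z)$, through \eqref{eq:F-T}.
\end{proof}

\section{Inverse results: proof of Theorems~\ref{thm:small}
and~\ref{thm:large}}\label{sec:inverse}
Let $H$ and $\tilde H$ satisfy the hypotheses of Theorem~\ref{thm:large}, with
the same $V_a$ and the same data. Form $F$ and $\tilde F$ using the same
$\zeta$, $\nu$ and $\lambda_1$. The real $z\in\Omega$ with $E+z^2\in I$ make up
a non-empty open interval. By Proposition~\ref{prop:F}, and since $\Lambda'$ is
closed and countable, Proposition~\ref{prop:data} applies to both Hamiltonians
on a dense open subset of this interval. There $F=\tilde F$.

By Schwarz reflection, $F=\tilde F$ on a half disc. Both functions are
analytic in the interior of $\Omega_+$ with a relatively closed countable set
removed, and this domain is connected. So they agree throughout it. Letting
$z\to i\infty$ and using Proposition~\ref{prop:F}, we find that $H$ and
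$\tilde H$ have the same $\hat V_\alpha(\zeta)$. This proves
Theorem~\ref{thm:large}.

Now assume the hypotheses of Theorem~\ref{thm:small}, and let $b\neq a$ be a
2-cluster. Since $X_a\cap X_b=\{0\}$, we have $\dim X^b\geq\dim X_a\geq2$. If
$\dim X^b=2$, then \eqref{eq:closed} is assumed. If $\dim X^b\geq3$, then
Hardy's inequality and $\mu>2$ give
\begin{equation*}
H^b\geq\tfrac14|w^b|^{-2}-\tfrac14\langle w^b\rangle^{-\mu}\geq0\geq\sup I.
\end{equation*}
So Theorem~\ref{thm:large} applies. The condition on $\zeta$ in (i) says
exactly that $E<\sup I$. In (ii) we have $E<\ep'$ as well, so $\alpha$ is the
only channel of energy at most $E$, the ground state being simple. This proves
Theorem~\ref{thm:small}.

\begin{rem}\label{rem:plane}
We verify that the proof in \cite{UV} also operates only under
\eqref{eq:closed}. In the notation of that paper, it requires
$\|I_aG_a(\rho)\|<1$ at real momenta $\rho$ of energy $\lambda>E$. Let $Q$ be
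the closed channel projection $\Id-E_a$ used there. On $\Ran Q$ the operator
$H_a-\lambda$ is positive and invertible, and the corresponding block of
$I_aG_a(\rho)$ is unitarily equivalent to $QI_a(H_a-\lambda)^{-1}Q$. If this
has norm less than $1$, then $H_a+\kappa QI_aQ-\lambda$ is invertible on
$\Ran Q$ for $0\leq\kappa\leq1$, and so $H_Q\geq\lambda$ by continuity.

Test this inequality on $Qu_l$, where the $u_l$ are translates of a function
in $C_c^\infty(X_0)$ which go to infinity along $X_b$, for a 2-cluster
$b\neq a$. In the limit we get $H_b\geq\lambda$, that is, $H^b\geq\lambda$. To
cover the whole ball one must let $E\to\sup I$, and \eqref{eq:closed} follows.
In two dimensions arbitrarily small attractive potentials have negative
eigenvalues \cite{Si}. So when $\dim X^b=2$, no $\delta$ independent of $I$ can
ensure either \eqref{eq:closed} or the norm condition of \cite{UV}.
\end{rem}

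\end{document}
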